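\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\bicat}{\mathbf{Bic}}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\hV}{\widehat{\mathcal{V}}}
\newcommand{\hO}{\widehat{\Omega}}
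\newcommand{\hd}{\widehat{d}}
\newcommand{\hp}{\widehat{\partial}}
\newcommand{\dbar}{\overline{\partial}}

\begin{document}

\title{A short proof of the formality theorem for gerbes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bressler, Gorokhovsky, Nest and Tsygan that deformations of a gerbe are controlled by the Schouten algebra twisted by a closed three-form. The quasi-isomorphism is given by one formula, made of a Taylor expansion, the flow of a two-form, and Kontsevich's morphism for the formal disc.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a short proof of the formality theorem for gerbes, due to P.~Bressler, A.~Gorokhovsky, R.~Nest and B.~Tsygan \cite{BGNT}.

Let us first recall what it says for a plain $C^\infty$ manifold $X$. A gerbe, viewed as a twisted form $\cS$ of the sheaf $\cO_X$ of complex valued smooth functions, has a $2$-groupoid $\Def(\cS)(R)$ of deformations over each Artin algebra $R$. By \cite{BGNT1} these are governed by a differential graded Lie algebra (DGLA) $\fg_B$. It consists of differential forms with values in Hochschild cochains of the jet algebra $\cJ$, and the gerbe enters through a $\cJ$-valued two-form $B$. The gerbe also determines a closed three-form $H$, which adds a ternary bracket to the Schouten algebra. The result is an $L_\infty$-algebra $\fs_H$ whose Maurer--Cartan elements are the twisted Poisson structures of \cite{SW}. The theorem asserts that $\fs_H$ and $\fg_B$ are quasi-isomorphic.

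We work in the generality of \cite{BGNT}. Thus the complexified tangent bundle of $X$ is the direct sum of two integrable distributions $\cP$ and $\cQ$ for which the Dolbeault lemma holds, and $\cO_X$ is replaced by the sheaf $\cA=\cO_{X/\cP}$ of functions constant along $\cP$. This includes smooth manifolds ($\cP=0$) and complex manifolds ($\cQ=\overline{\cP}$). A class in $H^2(X;\cA/\CC)$, such as the logarithm $[\cS]$ of the class of a gerbe, has representatives $B$ and $H$ of the two kinds above (see \ref{ss:classes}).

\begin{thm}\label{thm:formality}
If $B$ and $H$ represent the same class in $H^2(X;\cA/\CC)$, then there is an $L_\infty$-quasi-isomorphism $\fs_H\to\fg_B$.
\end{thm}

The main theorem of \cite{BGNT} is the following consequence. Here $\Sigma$ is the simplicial set of Maurer--Cartan elements and $\bicat\Pi_2$ is the fundamental bigroupoid.

\begin{thm}\label{thm:main}
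Let $\cS$ be a twisted form of $\cO_{X/\cP}$, and let $H\in\Gamma(X;F_{-1}\Omega^3_X)$ represent $[\cS]$. There is an equivalence of bigroupoids
\[
\bicat\Pi_2\bigl(\Sigma(\fs_H\otimes\fm_R)\bigr)\cong\Def(\cS)(R),
\]
natural in the Artin algebra $R$ with maximal ideal $\fm_R$.
\end{thm}

The proof in \cite{BGNT}, like its earlier version \cite{BGNTa}, rests on the solution of Deligne's conjecture, the formality of the little discs operad, and Koszul duality for Gerstenhaber algebras. It goes inside the zigzag of \cite{DTT} to check that each stage commutes with the insertion of a function. A second zigzag, through jets of Dolbeault forms, then leads to $\fs_H$.

We use none of this machinery. Our quasi-isomorphism is
\begin{equation}\label{eq:formula}
\pi\longmapsto \cU\bigl(A+B+\phi(\tau\pi)\bigr)-A-B .
\end{equation}
Here $\tau$ is Taylor expansion along $\cQ$, $\phi$ is the time-one flow of a two-form, $A$ is the connection form of the jet bundle, and $\cU$ is Kontsevich's morphism for the formal disc \cite{K}. The gerbe causes no difficulty in the formality step because $\cU(A+B)=A+B$: every higher term involving $B$ would be a Hochschild cochain with a negative number of arguments. The flow is handled by two identities, each checked on generators.

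Theorem \ref{thm:formality} contains the untwisted formality theorem, so some form of the latter has to be used. Kontsevich's theorem for the formal disc is the only deep input in our proof of it. We pass to Theorem \ref{thm:main} as \cite{BGNT} does, by the comparison results of \cite{BGNT1,BGNT0,BGNT2} and the homotopy invariance of $\Sigma$. These are stated in Section \ref{s:stacks} and are not reproved; they involve neither multivector fields nor formality.

The closest precursor of our argument is P.~\v Severa's quantization of twisted Poisson structures \cite{S}, which builds on \cite{K2}. He moves $H$ from the fibre to the base by a two-form defined near the diagonal, and uses the compatibility of $\cU$ with constants. We carry out this idea for the whole $L_\infty$-algebra, on the formal neighbourhood of the diagonal. Globalizing $\cU$ by twisting with $A$ is V.~Dolgushev's method \cite{Do}; see \cite{LSX} for distributions. The action of two-forms on Poisson structures comes from \cite{SW}. It is related to star products in \cite{BDW} and lifted to $L_\infty$-isomorphisms in \cite{GMS}. The intermediate algebra $\fv_B$, and the idea of linking it to $\fs_H$ by a gauge transformation, are from \cite{BGNT}. For the Dolbeault algebra of a topologically trivial holomorphic gerbe see also \cite{An}.

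The paper is organized as follows. Section \ref{s:disc} recalls Kontsevich's morphism. Section \ref{s:calculus} introduces jets and the map $\tau$. In Section \ref{s:twist} we twist $\cU$ by $A+B$. In Section \ref{s:multi} we construct $\phi$ and prove Theorem \ref{thm:formality}. Theorem \ref{thm:main} is deduced in Section \ref{s:stacks}.

\section{Formality for the formal disc}\label{s:disc}

\subsection{$L_\infty$-algebras}
We work over $\CC$, with the Koszul sign rule, and use the language of \cite[\S4]{K}. A \emph{formal map} $Z\colon\fg\to\fh$ of degree $r$ between graded vector spaces is a sequence of symmetric maps $Z_k\colon\fg[1]^{\otimes k}\to\fh[1]$ of degree $r$, $k\geq1$. We write it as a function
\[
Z(x)=\sum_{k\geq 1}\frac1{k!}Z_k(x,\dots,x),\qquad x\in(\Lambda\otimes\fg)^1,
\]
where $\Lambda$ is an arbitrary nilpotent graded commutative algebra. This function determines the $Z_k$ by polarization. Its derivative is defined by
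\[
Z(x+\epsilon v)=Z(x)+\epsilon\,Z'(x)v,
\]
where $\epsilon$ is a new variable of square zero such that $\epsilon v$ has the degree of $x$.

An $L_\infty$-structure on $\fg$ is a formal map $Q\colon\fg\to\fg$ of degree one with $Q'(x)Q(x)=0$. For a DGLA, $Q(x)=dx+\frac12[x,x]$. An $L_\infty$-morphism $(\fg,Q)\to(\fh,\widetilde Q)$ is a formal map $F$ of degree zero with
\begin{equation}\label{eq:morphism}
F'(x)Q(x)=\widetilde Q(F(x)).
\end{equation}
It is a quasi-isomorphism if its linear term $F_1$ is one.

\subsection{Kontsevich's morphism}
Let $T_{\mathrm{poly}}$ and $D_{\mathrm{poly}}$ be the DGLA of multivector fields and of multidifferential operators with coefficients in $\CC[[u^1,\dots,u^n]]$. In both, functions have degree $-1$, vector fields have degree $0$, and there is nothing in degrees below $-1$.

Kontsevich defines maps $\cU_k=\sum_\Gamma W_\Gamma\,\cU_\Gamma$ from $T_{\mathrm{poly}}^{\otimes k}$ to $D_{\mathrm{poly}}$, of degree $1-k$. The directed graph $\Gamma$ has $k$ vertices carrying the multivectors, $m$ vertices carrying the arguments of the resulting operator, and $2k+m-2$ edges. In $\cU_\Gamma$ each edge uses an index of the multivector at its source to differentiate its target. The weight $W_\Gamma$ is a multiple of the integral of a product of one-forms, one for each edge and depending only on its endpoints. The integral is over the space of configurations of $k$ points in the upper half-plane and $m$ points on its boundary, modulo $z\mapsto az+b$. This space has dimension $2k+m-2$.

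\begin{thm}[{\cite[\S6.4, \S7]{K}}]\label{thm:K}
The maps $\cU_k$ form an $L_\infty$-morphism $\cU\colon T_{\mathrm{poly}}\to D_{\mathrm{poly}}$ with the following properties.
\begin{enumerate}
\item $\cU_1$ is the Hochschild--Kostant--Rosenberg (HKR) quasi-isomorphism; it is the identity on functions and on vector fields.
\item Each $\cU_k$ is $GL_n$-equivariant.
\item For $k\geq2$, $\cU_k$ vanishes if all its arguments are vector fields.
\item For $k\geq2$, $\cU_k$ vanishes if one argument is a linear vector field.
\end{enumerate}
\end{thm}

\subsection{Functions and constants}
An operator is \emph{normalized} if it vanishes whenever one of its arguments is $1$.

\begin{lemma}\label{lem:K}
\begin{enumerate}
\item[(a)] Each $\cU_k$ takes values in normalized operators.
\item[(b)] For $k\geq2$, $\cU_k(1,a_2,\dots,a_k)=0$.
\item[(c)] For $k\geq2$, $\cU_k(a_1,\dots,a_k)=0$ if each $a_i$ is a function or a vector field.
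\end{enumerate}
\end{lemma}
\begin{proof}
In (a) and (b) some vertex carries the function $1$, so $\cU_\Gamma$ vanishes unless this vertex meets no edge. If it meets no edge, forget it; at least one point in the upper half-plane remains. The integrand of $W_\Gamma$ is then a top degree form pulled back from a configuration space of smaller dimension, hence is zero.

In (c), if some $a_i$ is a function, then the value has degree at most $-1+(1-k)<-1$ and vanishes. Otherwise apply Theorem \ref{thm:K}(3).
\end{proof}

\section{Calculus with two distributions}\label{s:calculus}

\subsection{Dolbeault complexes}
Integrability means that locally there are complex valued functions $z^1,\dots,z^n$ and $w^1,\dots,w^{n'}$ whose differentials are frames of $\cP^\perp$ and of $\cQ^\perp$ respectively. The dual frame $\partial/\partial z^i$, $\partial/\partial w^l$ consists of commuting vector fields. Forms are bigraded, $dz^i$ being of type $(1,0)$ and $dw^l$ of type $(0,1)$, and $d=\partial+\dbar$. We have $\cA=\ker\dbar\subset\cO_X$ and $F_{-1}\Omega_X=\bigoplus_{p\geq1}\Omega_X^{p,\bullet}$.

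Let $\cV=\Omega_X^{0,\bullet}\otimes\bigwedge^\bullet\cQ$ be the Dolbeault complex of multivector fields of $\cA$. Locally it is freely generated over $\Omega_X^{0,\bullet}$ by the odd elements $\theta_i=\partial/\partial z^i$. It carries the differential $\dbar$, with $\dbar\theta_i=0$, and the $dw$-linear Schouten bracket. With $|a|$ the total degree, our conventions are that $[a,\cdot\,]$ is a derivation of the product of degree $|a|-1$, that
\[
[a,b]=-(-1)^{(|a|-1)(|b|-1)}[b,a],
\]
and that $[\theta_i,f]=\partial f/\partial z^i$ for a function $f$.

\subsection{Jets}
Let $\cJ$ be the sheaf of infinite jets of sections of $\cA$, with coefficients extended to $\cO_X$. It comes with the prolongation $j\colon\cA\to\cJ$ and a flat connection $\nabla$. Locally, with $y^i=j(z^i)-z^i$,
\[
\cJ=\cO_X[[y^1,\dots,y^n]],\qquad
j(f)=\sum_\alpha\frac{y^\alpha}{\alpha!}\,\partial_z^\alpha f,\qquad
\nabla=d-\sum_i dz^i\frac{\partial}{\partial y^i}.
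\]
The ideal $\cI=(y^1,\dots,y^n)$ is globally defined, and $y^i\mapsto dz^i$ identifies $\cI/\cI^2$ with $\cP^\perp$.

Put $\cK=\Omega_X\otimes\cJ$. Let $\hV$ and $\hO$ be the sheaves of forms on $X$ with values in multivector fields, respectively differential forms, along the fibres of $\cJ$. Locally they are freely generated over $\cK$ by odd elements:
\[
\hV=\cK[\widehat\theta_1,\dots,\widehat\theta_n],\quad\widehat\theta_i=\partial/\partial y^i,\qquad
\hO=\cK[\eta^1,\dots,\eta^n],\quad\eta^i=\hp y^i .
\]
Here $\hp=\sum\eta^i\,\partial/\partial y^i$ is the fibrewise de Rham differential. The connection acts on both sheaves, with $\nabla\widehat\theta_i=\nabla\eta^i=0$. It is a derivation of the $\Omega_X$-linear Schouten bracket of $\hV$, and it anticommutes with $\hp$. We put $\hd=\nabla+\hp$ and let $\hO_+\subset\hO$ be the subcomplex of terms containing at least one $\eta^i$. The degree in $\Omega_X$ will be called the \emph{form degree}.

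\subsection{Taylor expansion}
Define algebra homomorphisms $\tau\colon\cV\to\hV$ and $\tau\colon\Omega_X\to\hO$ locally by
\[
\tau f=\sum_\alpha\frac{y^\alpha}{\alpha!}\,\partial_z^\alpha f\quad(f\in\cO_X),\qquad
\tau(dw^l)=dw^l,\qquad\tau\theta_i=\widehat\theta_i,\qquad\tau(dz^i)=\eta^i .
\]
Since $\tau\partial_{z^i}f=\partial_{y^i}\tau f=\partial_{z^i}\tau f$ and $\tau\partial_{w^l}f=\partial_{w^l}\tau f$, the map $\tau$ preserves the Schouten bracket and satisfies
\[
\tau\dbar=\nabla\tau,\qquad\tau\partial=\hp\tau .
\]
It does not depend on the coordinates. Indeed, $\tau a$ is the only section which reduces to $a$ modulo $\cI$ and is such that $\tau a$ and $\nabla\tau a$ have coefficients in $\Omega_X^{0,\bullet}\otimes\cJ$: the last condition says that $\partial_{y^i}=\partial_{z^i}$ on the coefficients, which determines the Taylor series from its constant term.

\begin{lemma}\label{lem:tau}
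The map $\tau\colon(\Gamma(X;\cV),\dbar)\to(\Gamma(X;\hV),\nabla)$ is an injective quasi-isomorphism preserving the multivector degree.
\end{lemma}
\begin{proof}
Filter $\hV$ by the powers of the ideal generated by $\cI$ and $\cP^\perp$, that is, by the weight for which $y^i$ and $dz^i$ have weight one. The graded piece of weight zero is $(\cV,\dbar)$, and $\tau$ is a section of the projection onto it.

On the graded piece of weight $k$, $\nabla$ induces $\dbar-\sum dz^i\partial_{y^i}$. The operator $h=\sum y^i\,\partial/\partial(dz^i)$ is globally defined on this piece, since there $y^i$ and $dz^i$ transform in the same way. We have $\nabla h+h\nabla=-k$ on it, so its global sections are acyclic for $k\geq1$. The sheaves are fine and the filtration is complete. Hence the kernel of the projection is acyclic on global sections.
\end{proof}

\subsection{Two representatives of a class}\label{ss:classes}
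Consider the maps of complexes of sheaves
\[
j\colon\cA/\CC\to\cK/\Omega_X,\qquad d\colon\cA/\CC\to F_{-1}\Omega_X[1].
\]
Their targets are bounded complexes of fine sheaves, so their hypercohomology is computed by global sections. Let $c\in H^2(X;\cA/\CC)$. We say that $B\in\Gamma(X;\Omega^2_X\otimes\cJ)$ \emph{represents} $c$ if its image $\overline B$ in $\cK/\Omega_X$ is a cocycle of class $j(c)$. In particular, $\nabla B$ is then a scalar form, i.e.\ a section of $\Omega^3_X$. A closed form $H\in\Gamma(X;F_{-1}\Omega^3_X)$ \emph{represents} $c$ if its class is $d(c)$. Since $j$ commutes with the de Rham differential, this is the relation between $B$ and $H$ imposed in \cite{BGNT}.

\begin{lemma}\label{lem:beta}
If $B$ and $H$ represent $c$, then $\tau H-\hp B=\hd\beta$ for some $\beta\in\Gamma(X;\hO_+)$ of total degree two.
\end{lemma}
\begin{proof}
Both $\hp\colon\cK/\Omega_X\to\hO_+[1]$ and $\tau\colon F_{-1}\Omega_X[1]\to\hO_+[1]$ are maps of complexes. For $f\in\cA$ we have $\hp j(f)=\hp\tau f=\tau\,df$. Therefore $\hp B$ and $\tau H$ both represent the image of $c$ in the hypercohomology of $\hO_+[1]$, which again consists of fine sheaves.
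\end{proof}

\section{Formality for the twisted Hochschild complex}\label{s:twist}

\subsection{The twisted algebras}
Let $\overline C^\bullet(\cJ)$ be the sheaf of normalized, continuous, $\cO_X$-multilinear Hochschild cochains of $\cJ$, with the Gerstenhaber bracket and the Hochschild differential $\delta$. Suppose that $B\in\Gamma(X;\Omega^2_X\otimes\cJ)$ and that $\nabla B$ is scalar. Put
\begin{align*}
\fv_B&=\bigl(\Gamma(X;\hV)[1],\ \nabla+[B,\cdot\,]\bigr),\\
\fg_B&=\bigl(\Gamma(X;\Omega_X\otimes\overline C^\bullet(\cJ))[1],\ \nabla+\delta+[B,\cdot\,]\bigr).
\end{align*}
Scalar forms are central in both, so these are DGLA and depend only on $\overline B$. The second is the algebra $\fg_{\mathtt{DR}}(\cJ)_{\overline B}$ of \cite{BGNT}, with cochains normalized as in \cite{BGNT1}.

\subsection{Linear charts}
By a partition of unity, choose an $\cO_X$-linear section $s$ of $\cI\to\cI/\cI^2=\cP^\perp$. The elements $u^i=s(dz^i)$ give local identifications $\cJ=\cO_X[[u^1,\dots,u^n]]$, any two of which differ by a matrix in $GL_n(\cO_X)$. In such a chart
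\[
\nabla=d+[A,\cdot\,],\qquad dA+\tfrac12[A,A]=0,
\]
where $d$ acts on the coefficients of series in $u$, and $A=\sum\nabla(u^i)\,\partial/\partial u^i$. Under a change of chart, $A$ changes by a one-form with values in linear vector fields.

The $\cU_k$ are differential operators with constant coefficients in each argument. In a chart they therefore extend $\Omega_X$-multilinearly to maps from $\hV$ to $\Omega_X\otimes\overline C^\bullet(\cJ)$, by Lemma \ref{lem:K}(a). The extensions commute with $d$, so $\cU$ satisfies \eqref{eq:morphism} for
\[
Q(x)=dx+\tfrac12[x,x],\qquad\widetilde Q(x)=dx+\delta x+\tfrac12[x,x].
\]
By Theorem \ref{thm:K}(2), the extended maps $\cU_k$ do not depend on the chart.

\subsection{Twisting by $A+B$}

\begin{prop}\label{prop:twist}
The formula $\Psi(x)=\cU(A+B+x)-A-B$ defines an $L_\infty$-quasi-isomorphism $\Psi\colon\fv_B\to\fg_B$.
\end{prop}
\begin{proof}
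Put $\omega=A+B$. It has degree one, and its components have positive form degree, so $\cU(\omega+x)$ is a finite sum. Lemma \ref{lem:K}(c) gives $\cU(\omega)=\omega$. Hence $\Psi$ has no constant term, and
\[
\Psi_k(x_1,\dots,x_k)=\sum_{l\geq0}\frac1{l!}\,\cU_{l+k}(\omega,\dots,\omega,x_1,\dots,x_k).
\]
By Theorem \ref{thm:K}(4) this does not depend on the chart.

Let $C=\nabla B$, and let $Q_B$ and $\widetilde Q_B$ be the $L_\infty$-structures of $\fv_B$ and $\fg_B$. We have $\delta\omega=0$, since $A$ takes values in derivations and $\cJ$ is commutative. Thus $Q(\omega)=\widetilde Q(\omega)=C$, and
\[
Q(\omega+x)=C+Q_B(x),\qquad\widetilde Q(\omega+x)=C+\widetilde Q_B(x).
\]
As $C$ is scalar, Lemma \ref{lem:K}(b) gives $\cU'(\omega+x)C=C$. Equation \eqref{eq:morphism} for $\cU$ at the point $\omega+x$ now reads
\[
C+\Psi'(x)Q_B(x)=C+\widetilde Q_B(\Psi(x)).
\]
So $\Psi$ is an $L_\infty$-morphism.

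Finally, filter by the form degree; this filtration is finite. On the graded pieces the differentials are $0$ and $\delta$, and $\Psi_1$ is the fibrewise HKR map. In a chart, this map arises from the HKR quasi-isomorphism for normalized operators with constant coefficients, by completed tensor product over $\CC$ with $\Omega_X^p[[u]]$. It is therefore locally a homotopy equivalence. The complexes are bounded below and consist of fine sheaves, so it is a quasi-isomorphism on global sections.
\end{proof}

\section{$L_\infty$-structures on multivectors}\label{s:multi}

\subsection{The operations defined by a form}
From now on degrees are total degrees in $\cV$ or $\hV$, so that the argument of a formal map has degree two. Let $\pi\in\Lambda\otimes\Gamma(X;\cV)$ have degree two. There is a unique algebra homomorphism $\pi^\sharp\colon\Omega_X\to(\CC\oplus\Lambda)\otimes\cV$ such that
\[
\pi^\sharp f=f,\qquad\pi^\sharp\partial f=[\pi,f]\qquad(f\in\Omega_X^{0,\bullet}).
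\]
Locally it is the substitution $dz^i\mapsto[\pi,z^i]$. For a closed $H\in\Gamma(X;F_{-1}\Omega^3_X)$ put
\[
\fs_H=\bigl(\Gamma(X;\cV)[1],\,Q_H\bigr),\qquad
Q_H(\pi)=\dbar\pi+\tfrac12[\pi,\pi]+\pi^\sharp H .
\]
Up to sign, $\pi^\sharp$ sends a form of type $(1,0)$ to its contraction with $\pi$. So the component $H^{k,3-k}$ contributes the $k$-ary operation which contracts its $k$ factors of type $(1,0)$ with the $k$ arguments and multiplies the results. These are the operations $\Phi(H)$ that define $\fs(\cO_{X/\cP})_H$ in \cite{BGNT}. The identity $Q_H'Q_H=0$ will come out of the proof of Theorem \ref{thm:formality}.

\begin{remark}
For $\lambda\in\CC^\times$, multiplying $p$-vectors by $\lambda^{p-1}$ is an isomorphism $\fs_{\lambda H}\to\fs_H$. Conventions for the sign and normalization of $H$ therefore do not affect the theorems.
\end{remark}

In the same way, an element $\pi\in\Lambda\otimes\Gamma(X;\hV)$ of degree two defines a homomorphism $\pi^\sharp\colon\hO\to(\CC\oplus\Lambda)\otimes\hV$ by
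\[
\pi^\sharp f=f,\qquad\pi^\sharp\hp f=[\pi,f]\qquad(f\in\cK).
\]
For $\gamma\in\Gamma(X;\hO_+)$ of degree three put
\[
Q_\gamma(\pi)=\nabla\pi+\tfrac12[\pi,\pi]+\pi^\sharp\gamma .
\]
Two cases matter. First, $\pi^\sharp\hp B=[\pi,B]=[B,\pi]$, so that
\begin{equation}\label{eq:B}
Q_{\hp B}\ \text{is the $L_\infty$-structure of the DGLA}\ \fv_B .
\end{equation}
Second, $\tau$ preserves products and brackets and $\tau\partial=\hp\tau$. Hence $\tau\circ\pi^\sharp=(\tau\pi)^\sharp\circ\tau$, and
\begin{equation}\label{eq:H}
\tau Q_H(\pi)=Q_{\tau H}(\tau\pi).
\end{equation}

\subsection{Two identities}
Fix $\pi\in\Lambda\otimes\Gamma(X;\hV)$ of degree two. For homogeneous $\sigma$ define $T_\sigma$ by
\[
(\pi+\epsilon\sigma)^\sharp=\pi^\sharp+\epsilon\,T_\sigma .
\]
Thus $T_\sigma$ is the derivation along $\pi^\sharp$, of degree $|\sigma|-2$, with $T_\sigma f=0$ and $T_\sigma\hp f=[\sigma,f]$ for $f\in\cK$. The next lemma does the work of the statement in \cite{BGNT} that $\Phi$ is a morphism of DGLA.

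\begin{lemma}\label{lem:identities}
Let $Q_0(\pi)=\nabla\pi+\frac12[\pi,\pi]$. For $\beta,\gamma\in\hO$ of degrees two and three respectively,
\begin{gather}
\nabla\pi^\sharp\beta+[\pi,\pi^\sharp\beta]-\pi^\sharp\hd\beta=T_{Q_0(\pi)}\beta,\label{eq:one}\\
T_{\pi^\sharp\beta}\,\gamma=T_{\pi^\sharp\gamma}\,\beta.\label{eq:two}
\end{gather}
\end{lemma}
\begin{proof}
As functions of $\beta\in\hO$ of any degree, both sides of \eqref{eq:one} are odd derivations along $\pi^\sharp$. It suffices to compare them on $f$ and $\hp f$, for $f\in\cK$. On $f$ both vanish. On $\hp f$, since $\hd\,\hp f=-\hp\nabla f$, the left side is
\[
\nabla[\pi,f]+[\pi,[\pi,f]]+[\pi,\nabla f]=\bigl[\nabla\pi+\tfrac12[\pi,\pi],f\bigr],
\]
which is the right side.

For \eqref{eq:two} we work locally. The operators $\iota^i=[y^i,\cdot\,]$ are anticommuting odd derivations which vanish on $\cK$, and $[\sigma,y^i]=(-1)^{|\sigma|}\iota^i\sigma$. Put $c^{ik}=\iota^i\iota^k\pi=-c^{ki}$, and write $\xi_i$ for the left derivative $\partial\xi/\partial\eta^i$ of $\xi\in\hO$. The chain rule gives
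\[
T_\sigma\xi=(-1)^{|\sigma|}\sum_i\iota^i\sigma\cdot\pi^\sharp\xi_i,\qquad
\iota^i\pi^\sharp\xi=\sum_k c^{ik}\,\pi^\sharp\xi_k .
\]
Therefore
\[
T_{\pi^\sharp\beta}\,\gamma=\sum_{i,k}c^{ik}\,\pi^\sharp(\beta_k\gamma_i),\qquad
T_{\pi^\sharp\gamma}\,\beta=-\sum_{i,k}c^{ik}\,\pi^\sharp(\gamma_k\beta_i).
\]
These agree, because $c^{ik}$ is antisymmetric and the $\gamma_i$ are even.
\end{proof}

\subsection{The flow of a two-form}

\begin{prop}\label{prop:flow}
Let $\beta,\gamma\in\Gamma(X;\hO_+)$ have degrees two and three. There is a formal map $\phi$ of degree zero from $\Gamma(X;\hV)[1]$ to itself, with invertible linear term, such that
\[
\phi'(\pi)\,Q_\gamma(\pi)=Q_{\gamma-\hd\beta}(\phi(\pi)).
\]
\end{prop}
\begin{proof}
Solve the equation
\begin{equation}\label{eq:flow}
\dot\pi_t=\pi_t^\sharp\beta,\qquad\pi_0=\pi,
\end{equation}
in power series in $t$. The function $\pi^\sharp\beta$ is the sum of a linear term $L\pi$ and a quadratic term. The operator $L$ comes from the component of $\beta$ with one factor $\eta^i$, so it raises the form degree by one and is nilpotent. The part $p_k$ of $\pi_t$ of order $k$ in $\pi$ satisfies
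\[
\dot p_k=Lp_k+(\text{terms in }p_1,\dots,p_{k-1}).
\]
By induction each $p_k$ is polynomial in $t$. Thus $\phi_t(\pi)=\pi_t$ is a formal map, with linear term $e^{tL}$. We take $\phi=\phi_1$.

Put $\gamma_t=\gamma-t\,\hd\beta$ and $e_t=Q_{\gamma_t}(\pi_t)$. With $T$ taken at $\pi_t$, Lemma \ref{lem:identities} gives
\begin{align*}
\dot e_t&=\nabla\pi_t^\sharp\beta+[\pi_t,\pi_t^\sharp\beta]-\pi_t^\sharp\hd\beta+T_{\pi_t^\sharp\beta}\,\gamma_t\\
&=T_{Q_0(\pi_t)}\beta+T_{\pi_t^\sharp\gamma_t}\,\beta=T_{e_t}\beta .
\end{align*}
Differentiating \eqref{eq:flow} with respect to the initial value shows that $\phi_t'(\pi)e_0$ solves the same linear equation, with the same value at $t=0$. Power series solutions are unique, so $e_t=\phi_t'(\pi)e_0$. Now set $t=1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:formality}}
Take $\beta$ from Lemma \ref{lem:beta} and apply Proposition \ref{prop:flow} with $\gamma=\tau H$, so that $\gamma-\hd\beta=\hp B$. By \eqref{eq:B}, \eqref{eq:H} and Proposition \ref{prop:twist}, each arrow in
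\[
\fs_H\xrightarrow{\ \tau\ }\bigl(\Gamma(X;\hV)[1],Q_{\tau H}\bigr)\xrightarrow{\ \phi\ }\fv_B\xrightarrow{\ \Psi\ }\fg_B
\]
satisfies \eqref{eq:morphism}. The first two arrows have injective linear terms, so they induce injective maps of symmetric coalgebras. The coderivation of $\fv_B$ has square zero, hence so do those defined by $Q_{\tau H}$ and $Q_H$. Thus all four objects are $L_\infty$-algebras.

The map $\phi$ is an isomorphism and $\Psi$ is a quasi-isomorphism. The linear terms of $Q_H$ and $Q_{\tau H}$ differ from $\dbar$ and $\nabla$ by operators which lower the multivector degree. This degree lies between $0$ and $n$, so filtering by it and applying Lemma \ref{lem:tau} shows that $\tau$ is a quasi-isomorphism too. The composite is \eqref{eq:formula}.\qed

\section{Deformations of algebroid stacks}\label{s:stacks}

\subsection{Twisted forms and their deformations}
A twisted form $\cS$ of $\cA$ is a stack of $\CC$-linear categories locally equivalent to the stack of locally free $\cA$-modules of rank one. It has a class in $H^2(X;\cA^\times)$, and $[\cS]$ denotes the image of this class under $\log\colon\cA^\times\to\cA/\CC$. For a local Artin $\CC$-algebra $R$, let $\Def(\cS)(R)$ be the $2$-groupoid of $R$-deformations of $\cS$ in the sense of \cite{BGNT1}. For a nilpotent DGLA $\fh$ concentrated in degrees $\geq-1$, let $\MC^2(\fh)$ be its Deligne $2$-groupoid.

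\begin{thm}[{\cite[Theorem 1]{BGNT1}, \cite{BGNT0}}]\label{thm:def}
If $B$ represents $[\cS]$, then the $2$-groupoids $\MC^2(\fg_B\otimes\fm_R)$ and $\Def(\cS)(R)$ are equivalent, naturally in $R$.
\end{thm}

The statement in \cite{BGNT1} is written for $\cP=0$, and \cite{BGNT0} also treats complex manifolds. For general $\cP$, the proof in \cite{BGNT} quotes it as a consequence of those papers, and we do the same.

\subsection{Maurer--Cartan spaces}
For a nilpotent $L_\infty$-algebra $\fh$, the $p$-simplices of the Kan complex $\Sigma(\fh)$ are the Maurer--Cartan elements of $\fh$ tensored with the polynomial forms on the $p$-simplex \cite{G}. Duskin's functor $\bicat\Pi_2$ assigns to a Kan complex its fundamental bigroupoid \cite{Du}. It takes weak equivalences to equivalences, and it recovers a $2$-groupoid from its nerve.

\begin{thm}[\cite{BGNT2}]\label{thm:nerve}
For a nilpotent DGLA $\fh$ concentrated in degrees $\geq-1$, the simplicial set $\Sigma(\fh)$ and the nerve of $\MC^2(\fh)$ are naturally homotopy equivalent. Hence $\bicat\Pi_2\Sigma(\fh)\cong\MC^2(\fh)$, naturally in $\fh$.
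\end{thm}

The last result we need is \cite[Theorem 1.1]{DR}, applied to the filtration by powers of $\fm_R$.

\begin{thm}[\cite{DR}]\label{thm:DR}
An $L_\infty$-quasi-isomorphism $\fg\to\fh$ induces a weak equivalence $\Sigma(\fg\otimes\fm_R)\to\Sigma(\fh\otimes\fm_R)$.
\end{thm}

\subsection{Proof of Theorem \ref{thm:main}}
Choose $B$ representing $[\cS]$. Theorem \ref{thm:formality} gives a quasi-isomorphism $\fs_H\to\fg_B$ which does not depend on $R$. The DGLA $\fg_B$ is concentrated in degrees $\geq-1$. Theorems \ref{thm:DR}, \ref{thm:nerve} and \ref{thm:def}, in this order, give equivalences
\begin{align*}
\bicat\Pi_2\Sigma(\fs_H\otimes\fm_R)&\cong\bicat\Pi_2\Sigma(\fg_B\otimes\fm_R)\\
&\cong\MC^2(\fg_B\otimes\fm_R)\cong\Def(\cS)(R),
\end{align*}
each of them natural in $R$.\qed

\begin{thebibliography}{99}

\bibitem{An} P.~Antweiler, \emph{Continuous Hochschild cohomology and formality}, arXiv:2512.21090.

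\bibitem{BGNT0} P.~Bressler, A.~Gorokhovsky, R.~Nest, B.~Tsygan, \emph{Deformation quantization of gerbes}, Adv. Math. \textbf{214} (2007); arXiv:math/0512136.

\bibitem{BGNT1} P.~Bressler, A.~Gorokhovsky, R.~Nest, B.~Tsygan, \emph{Deformations of gerbes on smooth manifolds}, in: $K$-theory and noncommutative geometry, Eur. Math. Soc., 2008; arXiv:math/0701380.

\bibitem{BGNTa} P.~Bressler, A.~Gorokhovsky, R.~Nest, B.~Tsygan, \emph{Formality for algebroid stacks}, arXiv:0903.1841.

\bibitem{BGNT2} P.~Bressler, A.~Gorokhovsky, R.~Nest, B.~Tsygan, \emph{Deligne groupoid revisited}, Theory Appl. Categ. \textbf{30} (2015); arXiv:1211.6603.

\bibitem{BGNT} P.~Bressler, A.~Gorokhovsky, R.~Nest, B.~Tsygan, \emph{Formality theorem for gerbes}, Adv. Math. \textbf{273} (2015); arXiv:1308.3951.

\bibitem{BDW} H.~Bursztyn, V.~Dolgushev, S.~Waldmann, \emph{Morita equivalence and characteristic classes of star products}, arXiv:0909.4259.

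\bibitem{Do} V.~Dolgushev, \emph{Covariant and equivariant formality theorems}, Adv. Math. \textbf{191} (2005), 147--177.

\bibitem{DR} V.~Dolgushev, C.~Rogers, \emph{A version of the Goldman--Millson theorem for filtered $L_\infty$-algebras}, J. Algebra \textbf{430} (2015); arXiv:1407.6735.

\bibitem{DTT} V.~Dolgushev, D.~Tamarkin, B.~Tsygan, \emph{The homotopy Gerstenhaber algebra of Hochschild cochains of a regular algebra is formal}, J. Noncommut. Geom. \textbf{1} (2007), 1--25.

\bibitem{Du} J.~W.~Duskin, \emph{Simplicial matrices and the nerves of weak $n$-categories I: nerves of bicategories}, Theory Appl. Categ. \textbf{9} (2002), 198--308.

\bibitem{G} E.~Getzler, \emph{Lie theory for nilpotent $L_\infty$-algebras}, Ann. of Math. \textbf{170} (2009), 271--301.

\bibitem{GMS} M.~Gualtieri, M.~Matviichuk, G.~Scott, \emph{Deformation of Dirac structures via $L_\infty$ algebras}, arXiv:1702.08837.

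\bibitem{K2} M.~Kontsevich, \emph{Deformation quantization of algebraic varieties}, Lett. Math. Phys. \textbf{56} (2001), 271--294.

\bibitem{K} M.~Kontsevich, \emph{Deformation quantization of Poisson manifolds}, Lett. Math. Phys. \textbf{66} (2003), 157--216.

\bibitem{LSX} H.-Y.~Liao, M.~Sti\'enon, P.~Xu, \emph{Formality and Kontsevich--Duflo type theorems for Lie pairs}, arXiv:1605.09722.

\bibitem{S} P.~\v Severa, \emph{Quantization of Poisson families and of twisted Poisson structures}, Lett. Math. Phys. \textbf{63} (2003); arXiv:math/0205294.

\bibitem{SW} P.~\v Severa, A.~Weinstein, \emph{Poisson geometry with a 3-form background}, Progr. Theoret. Phys. Suppl. \textbf{144} (2001); arXiv:math/0107133.

\end{thebibliography}

\end{document}
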